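\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\setlist[enumerate]{topsep=2pt,itemsep=0pt,label=(\roman*)}
\setlist[itemize]{topsep=2pt,itemsep=0pt}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theo]{Definition}
\newtheorem{set}[theo]{Setting}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\nib}[1]{\noindent {\bf #1}}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\gw}{\mathsf{w}}
\newcommand{\gu}{\mathsf{u}}
\newcommand{\gs}{\mathsf{s}}
\newcommand{\gx}{\mathsf{x}}

\title{Dudeney's round table problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that every sufficiently large complete graph has a set of
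Hamilton cycles containing each path of length two exactly once.
This solves Dudeney's round table problem for all large orders.
The same holds with Hamilton cycles replaced by copies of any
two-factor whose cycles all have length at least five.
\end{abstract}

\section{Introduction}

A party of $n$ people dines at a round table on a sequence of days.
Each of them has $\binom{n-1}{2}$ possible pairs of neighbours, and
wishes to sit between each pair exactly once. Judson asked for such a
schedule for seven people in 1899, and the general question was posed
by Dudeney (see \cite[Problem 273]{D}). To put it in terms of graphs,
call a path $xyz$ with two edges a \emph{$2$-path}, with \emph{centre}
$y$. We do not distinguish $xyz$ from $zyx$.

\medskip

\nib{Round Table Problem (Dudeney).}
Let $n \ge 3$. Is there a set of Hamilton cycles of $K_n$ such that
every $2$-path lies in exactly one of them?

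\medskip

Such a set is called a \emph{Dudeney set}. They are known to exist
for all even $n$, but for odd $n$, to our knowledge, they have been
found only for some sparse families of orders and some small cases.
We solve the problem for all large $n$.

\begin{theo} \label{dudeney}
There is $n_0$ such that $K_n$ has a Dudeney set for all $n \ge n_0$.
\end{theo}

In fact we allow any number of tables, as in the Oberwolfach Problem,
provided that each seats at least five people. Theorem \ref{dudeney}
is the case $F=C_n$ of the following result.

\begin{theo} \label{main}
There is $n_0$ with the following property. Let $F$ be a $2$-regular
graph on $n \ge n_0$ vertices with no cycle of length $3$ or $4$.
Then there are $\binom{n-1}{2}$ copies of $F$ in $K_n$ such that
every $2$-path lies in exactly one of them.
\end{theo}

Theorem \ref{dudeney} also settles two variants of the problem for
large $n$. Taking both orientations of each cycle, we obtain directed
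Hamilton cycles that contain every directed $2$-path exactly once.
Deleting a vertex from a Dudeney set in $K_{n+1}$, we obtain Hamilton
paths of $K_n$, one joining each pair of vertices, that contain every
$2$-path exactly once.

The earlier results on Dudeney sets come from explicit constructions.
If $K_n$ has a perfect one-factorisation (one in which any two factors
form a Hamilton cycle) then the unions of pairs of factors form a
Dudeney set. Kotzig conjectured that these factorisations exist for all
even $n \ge 4$; see \cite{CS} for a recent asymptotic result.
Nakamura, Kiyasu-Zen'iti and Ikeno \cite{NKI} constructed Dudeney sets
when $n-1$ is a prime power, which includes the odd orders $2^e+1$.
The even case was completed by Kobayashi, Kiyasu-Zen'iti and Nakamura
\cite{KKN}. Heinrich, Kobayashi and Nakamura \cite{HKN} dealt with
$n=p+2$ when $p$ is an odd prime having $2$ as a primitive root, and
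further primes were added in \cite{KAN}. For general odd $n$, the
closest result that we know is due to Kobayashi, Mutoh, Kiyasu-Zen'iti
and Nakamura \cite{KMKN}, who covered every $2$-path exactly twice.

Our starting point is the `twisting' construction that Keevash and
Staden \cite{KS} used for the generalised Oberwolfach Problem.
It turns a decomposition into long cycles into a decomposition of an
auxiliary structure into pieces of bounded size, to which Keevash's
theory of designs \cite{K2,K3} applies. A related device appears in the
solution of the Oberwolfach Problem by Glock, Joos, Kim, K\"uhn and
Osthus \cite{GJKKO}. Those papers partition edges, whereas we must
partition $2$-paths, which overlap along a cycle. Our main tasks are to
find a form of twisting that respects these overlaps, and to correct
the bias that it introduces.

\medskip

\nib{Notation.}

We write $V$ for the vertex set of $K_n$, and $|F|$ for the number of
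vertices of a $2$-regular graph $F$. A statement made under a hierarchy
such as $a \ll b \ll c$ holds whenever each constant is small enough in
terms of those to its right. The expression $a \pm b$ stands for a
number within $b$ of $a$. An event holds \emph{whp} if it fails with
probability at most $e^{-n^c}$ for some fixed $c>0$ and all large $n$,
so we may intersect polynomially many such events. We use the Chernoff
bounds for sums of independent indicators and for hypergeometric
variables. We also use McDiarmid's inequality \cite{McD}: if $Z$ is a
function of independent variables, and changing the $i$th of them
changes $Z$ by at most $b_i$, then
$\mathbb{P}(|Z-\mathbb{E}Z| \ge a) \le 2\exp(-2a^2/\sum_i b_i^2)$.

\section{Overview of the proof}

We begin with the case that all cycles of $F$ have the same bounded
length $\ell$. Following Keevash's encoding of resolvable designs
\cite{K2}, we name each day by a pair $(w,u)$ of new vertices.
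We form an auxiliary hypergraph with a triple for each $2$-path, and a
triple $(w,u,x)$ for each day $(w,u)$ and each $x \in V$.
Seating $x_1,\dots,x_\ell$ at one table on the day $(w,u)$ uses $\ell$
triples of each kind. A solution is thus a decomposition into copies of
one fixed configuration.

For long cycles, Keevash and Staden \cite{KS} fix a cyclic order on
$V$. They let a short cycle through $z$ in the auxiliary structure
stand for a path from $z$ to its successor, so that these paths
automatically join up. This does not suffice here. When two such paths
meet at $z$, the $2$-path centred at $z$ depends on both of them,
and so neither can account for it.

We therefore make consecutive paths meet in a prescribed edge.
We pair up the vertices into \emph{couples} $Q=\{Q^0,Q^1\}$, and treat
each couple as one auxiliary vertex. A short cycle $Qx_1 \dots x_\ell$
will stand for the path $Q^0x_1 \dots x_\ell Q^1$. For each $w$ we
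choose a \emph{skeleton}: a set of couples, strung together by edges
that we call \emph{links}. All days $(w,u)$ use this skeleton.
If $aQ^0$ is one of its links then $a$ is determined by $w$ and $Q$,
so the $2$-path $aQ^0x_1$ can be encoded by the triple $(w,Q,x_1)$.
Similarly, $Q^0x_1x_2$ is encoded by $(Q,x_1,x_2)$. In this way every
$2$-path of a long cycle belongs to just one configuration of
bounded size.

A given $2$-path now has several possible codes, and we must choose
one. The resulting auxiliary structure has to satisfy three conditions,
called divisibility, extendability and regularity. We show in section
\ref{sec:col} that divisibility reduces to two families of equations,
which can be enforced by changing a few codes. Extendability holds for
a random choice of codes, provided that no two skeletons share a link.

Regularity asks for an approximate fractional decomposition, and here
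the links cause a difficulty. A link is used on a positive proportion
of the $n-2$ days available to that edge. If we fill in the skeletons
uniformly at random then we overuse most $2$-paths containing links.
To compensate, we choose the filling paths from a distribution that
underuses exactly the same patterns of four consecutive vertices.
We then select each code with probability about equal to its expected
use.

The construction is stated in section \ref{sec:alg}. We analyse the
skeletons in section \ref{sec:skel} and the fractional solution in
section \ref{sec:load}. Section \ref{sec:exact} verifies the hypotheses
of the decomposition theorem, and section \ref{sec:pf} completes
the proof.

\section{Coloured decompositions} \label{sec:col}

In this section we state the decomposition theorem that we need,
translate our problem into its language, and work out its
divisibility conditions.

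\subsection{A general theorem}

A \emph{coloured $3$-digraph} consists of a vertex set and, for each
colour, a set of ordered triples of distinct vertices, called
\emph{arcs}. Several arcs may have the same vertex set.

Let $\mc{H}$ be a family of coloured $3$-digraphs on a common set of
$q$ vertices, partitioned as $(P_1,\dots,P_r)$, using $m$ colours in
total. We assume that no two arcs of any $H \in \mc{H}$ have the same
vertex set. We also assume that each colour has a \emph{pattern}
$i_1 \le i_2 \le i_3$, such that all its arcs lie in
$P_{i_1} \times P_{i_2} \times P_{i_3}$.

Let $J$ be a coloured $3$-digraph on $N$ vertices, partitioned as
$(P'_1,\dots,P'_r)$, with the same colours and patterns. Suppose that
some pairs of distinct vertices of $J$ are declared \emph{compatible},
including all pairs that lie in an arc. An injection from a subset of
$\bigcup_i P_i$ to $V(J)$ is \emph{admissible} if it sends vertices of
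$P_i$ into $P'_i$ for each $i$ and its values are pairwise compatible.
An \emph{embedding} is a pair $(H,\phi)$, where $H \in \mc{H}$ and
$\phi$ is an admissible map on all $q$ vertices sending each arc of $H$
to an arc of $J$ of the same colour. An \emph{$\mc{H}$-decomposition}
of $J$ is a set of embeddings that together use each arc of $J$
exactly once.

Given distinct vertices $v_1,\dots,v_j$ with $0 \le j \le 2$, the
\emph{degree vector} $J(v_1,\dots,v_j)$ has one coordinate for each
colour and each injection $\sigma:[j] \to [3]$. This coordinate counts
the arcs of that colour having $v_i$ in position $\sigma(i)$ for all
$i$. Degree vectors of $H \in \mc{H}$ are defined in the same way.

The following is a special case of \cite[Theorem 7.4]{K3}, which is
derived there from \cite{K2}. In the terminology of \cite{K3}, the
uniformity is $3$, the symmetry group of each colour is trivial, and
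the labelled complex consists of the admissible maps.

\begin{theo}[Keevash] \label{decomp}
Let $N^{-1} \ll \delta \ll \omega \ll q^{-1},m^{-1}$ and
$h \ge 2^{50q^3}$. With $\mc{H}$ and $J$ as above, $J$ has an
$\mc{H}$-decomposition if the following conditions hold.

\emph{Divisibility:} each degree vector $J(v_1,\dots,v_j)$ with
$0 \le j \le 2$ is an integer combination of vectors
$H(a_1,\dots,a_j)$, where $H \in \mc{H}$ and each $a_i$ lies in the
part corresponding to that of $v_i$.

\emph{Regularity:} one can give every embedding a weight in
$[\omega N^{3-q},\omega^{-1}N^{3-q}]$ so that the embeddings using any
given arc of $J$ have total weight $1 \pm \delta$.

\emph{Extendability:} let $H \in \mc{H}$ and $a \in V(H)$. For each
vertex $b \ne a$ of $H$ let $X_b$ be a set of at most $h$ vertices
(possibly none) in the part corresponding to $b$. Suppose that these
sets are disjoint and that vertices in different sets are compatible.
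Then the part corresponding to $a$ contains at least $\omega N$
vertices $v$ that are compatible with all vertices of these sets and
have the following property. With $X_a=\{v\}$, for each arc
$(b_1,b_2,b_3)$ of $H$ containing $a$, all triples in
$X_{b_1} \times X_{b_2} \times X_{b_3}$ are arcs of $J$ of that colour.
\end{theo}

\subsection{The encoding}

Let $F$ be as in Theorem \ref{main}, and let $F_0$ be a union of some
of its cycles, which will be embedded separately. Put $g=10^6$.
A cycle of $F-F_0$ is \emph{long} if its length is at least $g$,
and \emph{short} otherwise.

Any $c \ge g$ can be written as $200a+201b$ with $|a-b| \le 200$, and
then $a,b \ge (a+b)/3$. Accordingly, we orient each long cycle and
partition its vertices into paths with $200$ or $201$ vertices, called
\emph{segments}, so that each size accounts for at least a third of the
segments. We write $s^+$ and $s^-$ for the segments after and before
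$s$ on its cycle. Let $t$ be the total number of segments, and put
\[ \tau = t/n \le 1/200, \qquad f = 1-2\tau \ge 0.99. \]

Each segment and each short cycle has a \emph{type} $k$, with a
\emph{length} $\ell_k$. If $t>0$ there are two \emph{open} types, for
the two sizes of segment, with lengths $198$ and $199$ (the numbers of
internal vertices). There is one \emph{closed} type for each length
$\ell_k$ that occurs among the short cycles. Let $t_k$ be the number of
segments or short cycles of type $k$. Then
\begin{equation} \label{count}
\sum_k t_k \ell_k = n-2t-|F_0|.
\end{equation}

Fix $\lfloor n/2 \rfloor$ disjoint pairs $Q=\{Q^0,Q^1\}$ in $V$, called
\emph{couples}. If $n$ is odd we call the remaining vertex $\infty$.
If $t>0$ we partition the couples into two sets $R_k$, one for each
open type, with $|R_k| = \lfloor n/2 \rfloor t_k/t \pm 1$. For a closed
type $k$ we let $R_k$ be the set of short cycles of type $k$.

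A \emph{skeleton} is an injection $\psi$ from the segments to the
couples, sending segments of type $k$ into $R_k$. Its \emph{links} are
the $t$ edges $\psi(s)^1\psi(s^+)^0$, which form a matching.
If $t=0$ then skeletons are empty.

\begin{set} \label{set}
Let $W$ and $U$ be sets of new vertices, and let
$\Pi \sub W \times U$ be a set of $\binom{n-1}{2}$ \emph{days}.
Write $d(w)$ for the number of days involving $w$.
For each $w \in W$ we have a skeleton, and no two of these share a
link. Let $S_w$ be the set of couples in the skeleton of $w$, and let
$V_w = V \sm \bigcup S_w$, so that $|V_w|=fn$. For each day $(w,u)$ we
have a copy $F_0^{wu}$ of $F_0$ with vertices in $V_w$, and no two of
these copies share a $2$-path. We call their $2$-paths \emph{reserved}.
\end{set}

The \emph{slots} of $w$ are the couples in $S_w$ together with all
short cycles, so $w$ has $t_k$ slots in $R_k$. We define a coloured
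$3$-digraph $J^*$ whose parts, in order, are $W$, $U$, the sets $R_k$
and $V$. All pairs of distinct vertices are compatible, except for
\[ wu \text{ with } (w,u) \notin \Pi, \qquad
wQ \text{ with } Q \notin S_w, \qquad
wx \text{ with } x \notin V_w, \qquad
Qx \text{ with } x \in Q. \]
Here and below $w \in W$, $u \in U$, $Q$ is a couple and $x,y,z \in V$.
The arcs of $J^*$ are all pairwise compatible triples of the following
forms, where $i \in \{0,1\}$.

\begin{center}
\begin{tabular}{lll}
colour & arc & $2$-path represented \\ \hline
$A_i$ & $(w,Q,x)$ & $aQ^ix$, where $aQ^i$ is a link of $w$ \\
$B_i$ & $(Q,x,y)$ & $Q^ixy$ \\
$C$ & $(x,y,z)$ & $xyz$ \\
$D$ & $(w,u,s)$ with $s \in \bigcup_k R_k$ & none \\
$E$ & $(w,u,x)$ & none
\end{tabular}
\end{center}

So that each colour has one pattern, we subdivide $A_i$, $B_i$ and $D$
according to the type of $Q$ or $s$, without showing this in the
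notation. If $t=0$ then the colours $A_i$ and $B_i$ are absent.
An arc that represents a $2$-path is a \emph{code} for it. As each link
belongs to just one skeleton, every $2$-path has at most six codes,
exactly two of which have colour $C$.

Our family $\mc{H}$ has one member $H_k$ for each type $k$. The common
vertex set has parts $\{\gw\}$, $\{\gu\}$, $\{\gs_k\}$ for each $k$,
and $\{\gx_1,\dots,\gx_g\}$. Writing $\ell=\ell_k$, the arcs of $H_k$
are as follows.
\begin{itemize}
\item $(\gw,\gu,\gs_k)$ in colour $D$, and $(\gw,\gu,\gx_j)$ in colour
$E$ for $j \in [\ell]$.
\item $(\gx_{j-1},\gx_j,\gx_{j+1})$ in colour $C$, for $1<j<\ell$ if
$k$ is open, or for all $j$ modulo $\ell$ if $k$ is closed, except that
the arc with $j=5$ is reversed.
\item If $k$ is open, $(\gw,\gs_k,\gx_1)$ in colour $A_0$,
$(\gw,\gs_k,\gx_\ell)$ in colour $A_1$, $(\gs_k,\gx_1,\gx_2)$ in colour
$B_0$, and $(\gs_k,\gx_\ell,\gx_{\ell-1})$ in colour $B_1$.
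\end{itemize}
The other vertices of $H_k$ are isolated. The reversed arc ensures that
divisibility does not depend on which code of colour $C$ we use for a
$2$-path.

A \emph{filling} is a sequence $(w,u,s,x_1,\dots,x_\ell)$ in which
$(w,u)$ is a day, $s$ is a slot of $w$ of some type $k$, $\ell=\ell_k$,
and $x_1,\dots,x_\ell$ are distinct vertices of $V_w$. Fillings
correspond to admissible maps on the non-isolated vertices of the
$H_k$, and we regard a filling as containing the images in $J^*$ of the
arcs of $H_k$.

\begin{defn} \label{def:coding}
A \emph{coding} is a choice of one code for each $2$-path that is not
reserved. It defines $J \sub J^*$, which consists of the chosen codes,
all arcs of colour $D$, and all arcs $(w,u,x)$ of colour $E$ with
$x \notin V(F_0^{wu})$. The coding is \emph{balanced} if the following
hold for $i \in \{0,1\}$.
\begin{enumerate}[label=(B\arabic*),leftmargin=3em]
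\item For all $w$ and $Q \in S_w$, exactly $d(w)$ arcs $(w,Q,\cdot)$ of
$J$ have colour $A_i$.
\item For all $Q$ and $x \notin Q$, $J$ has as many arcs $(\cdot,Q,x)$
of colour $A_i$ as arcs $(Q,x,\cdot)$ of colour $B_i$.
\end{enumerate}
\end{defn}

\begin{lemma} \label{decode}
If $J$ has an $\mc{H}$-decomposition then the conclusion of Theorem
\ref{main} holds for $F$.
\end{lemma}

\begin{proof}
The decomposition gives fillings that partition $J$. Fix a day $(w,u)$.
By considering colour $D$, exactly one of these fillings starts with
$(w,u,s)$ for each slot $s$ of $w$. By considering colour $E$, their
sets $\{x_1,\dots,x_\ell\}$ partition $V_w \sm V(F_0^{wu})$. For each
closed slot take the cycle $x_1 \dots x_\ell$, and for each open slot
$Q$ take the path $Q^0x_1 \dots x_\ell Q^1$. Together with $F_0^{wu}$
and the links of $w$, these form a copy of $F$. The $2$-paths of this
copy outside $F_0^{wu}$ are exactly those represented by the codes in
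these fillings. A reserved $2$-path has no code in $J$, and any other
$2$-path has exactly one, which lies in exactly one filling of the
decomposition. Thus every $2$-path occurs on exactly one day.
\end{proof}

\subsection{Divisibility}

\begin{lemma} \label{div}
If the coding is balanced then $J$ satisfies the divisibility condition
of Theorem \ref{decomp}.
\end{lemma}

\begin{proof}
We may ignore sequences that lie in no arc, and we need only consider
one ordering of each pair. Write
$\widehat{H}(\cdot)=\sum_k t_kH_k(\cdot)$.

\emph{Sequences outside $V$.} For a day $(w,u)$ we have
$J(w,u)=\widehat{H}(\gw,\gu)$ by \eqref{count}. Hence $J(u)$ is an
integer multiple of $\widehat{H}(\gu)$, and using (B1) we have
$J(w)=d(w)\widehat{H}(\gw)$. Next let $s \in R_k$. Each of
$H_k(\gw,\gs_k)$, $H_k(\gu,\gs_k)$ and $H_k(\gs_k)$ equals $1$ in every
coordinate permitted by the patterns. By (B1) and (B2), each of
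$J(w,s)$, $J(u,s)$ and $J(s)$ is constant on those coordinates, as
required. For the empty sequence we have
$J(\es)=|\Pi|\widehat{H}(\es)$. In colours other than $C$ this follows
from the above. It then follows in colour $C$, as both sides count
$|\Pi|(n-|F_0|)$ codes in total.

\emph{Pairs with one vertex in $V$.} For $(u,x)$ and $(w,x)$ there is
no constraint. Indeed, $\gx_3$ gives the unit vector in colour $E$, and
for $(w,x)$ the vertices $\gx_1$ and $\gx_{\ell_k}$ of the open types
give its sums with each of the other unit vectors. Now consider $(Q,x)$
with $Q \in R_k$. The vertices $\gx_2$ and $\gx_{\ell_k-1}$ give the
unit vectors for $(Q,\cdot,x)$ in colours $B_0$ and $B_1$. The vertices
$\gx_1$ and $\gx_{\ell_k}$ give, for $i=0$ and $i=1$ respectively, the
sum of the unit vectors for $(\cdot,Q,x)$ in colour $A_i$ and
$(Q,x,\cdot)$ in colour $B_i$. So the condition is exactly (B2).

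\emph{Pairs $(x,y)$ in $V$.} Call a coordinate \emph{left} if it puts
$x$ in the second position, and \emph{right} if it puts $y$ there.
The only others permitted by the patterns are $(x,\cdot,y)$ and
$(y,\cdot,x)$ in colour $C$, and the two orderings of $\gx_2,\gx_4$
give their unit vectors. (Here we use $\ell_k \ge 5$.) A pair of
consecutive vertices $\gx_j,\gx_{j+1}$ with $j<\ell_k$, in either
order, gives the sum of a left and a right unit vector. View these sums
as edges of a bipartite graph on the left and right coordinates.
The pairs $(\gx_2,\gx_3)$, $(\gx_4,\gx_5)$ and $(\gx_3,\gx_2)$ give
the path
\[ (x,y,\cdot), \quad (\cdot,x,y), \quad (\cdot,y,x), \quad (y,x,\cdot) \]
through the four such coordinates of colour $C$. The orderings of
$\gx_1,\gx_2$ and of $\gx_{\ell_k-1},\gx_{\ell_k}$ for open $k$ join
every coordinate of colour $B_i$ to this path. The graph is therefore
connected, so it suffices to show that the left and right coordinates
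of $J(x,y)$ have equal sums.

If $x=Q^i$ and $y \notin Q$, let $a(x,y)$ be the common value in (B2)
for $Q$, $i$ and $y$. Otherwise let $a(x,y)=0$. There are $n-2$
$2$-paths with centre $x$ that use the edge $xy$. The left coordinates
count all of them except the following:
\begin{itemize}
\item the reserved ones, one for each $F_0^{wu}$ containing the edge $xy$;
\item those coded in a colour $A_i$ with $xy$ as the link, of which
there are $d(w)$ if $xy$ is a link of $w$, and none if it is not a link;
\item the $a(x,y)$ coded as $(\cdot,Q,y)$ in colour $A_i$ with $Q^i=x$;
\item the $a(y,x)$ coded as $(Q,x,\cdot)$ in colour $B_i$ with $Q^i=y$.
\end{itemize}
The total number of exceptions is symmetric in $x$ and $y$, so the left
and right sums agree.

\emph{Vertices $x \in V$.} Let $j$ range over pairs consisting of an
open type and an index $i \in \{0,1\}$. Write $a_j$, $b_j$ and $b'_j$
for the corresponding numbers of arcs $(\cdot,\cdot,x)$ of colour
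$A_i$, arcs $(\cdot,x,\cdot)$ of colour $B_i$, and arcs
$(\cdot,\cdot,x)$ of colour $B_i$. Let $c_1,c_2,c_3$ count arcs of
colour $C$ with $x$ in each position, and let $e$ count arcs of colour
$E$ containing $x$. We claim that
\begin{equation} \label{vertex}
a_j=b_j \text{ for all } j, \qquad
e = c_2+\sum_j b_j, \qquad
c_1+c_3+\sum_j b'_j = 2c_2+\sum_j b_j.
\end{equation}
The first equation is (B2) summed over couples. The third is the
equality of the left and right sums, summed over $y$. For the second,
note that $x$ is the centre of $|\Pi|$ $2$-paths. By (B1), the number
coded in a colour $A_i$ is the number of days $(w,u)$ with
$x \notin V_w$. The number reserved is the number of days with
$x \in V(F_0^{wu})$. There remain $c_2+\sum_j b_j$ $2$-paths and $e$
days, which proves the claim.

Each $H_k(\gx_r)$ also satisfies \eqref{vertex}. By subtracting
multiples of the vectors of $\gx_1$ and $\gx_{\ell_k}$ for open $k$, we
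can make all $a_j$ and $b_j$ zero. Using $\gx_2$ and $\gx_{\ell_k-1}$
we make all $b'_j$ zero, and using $\gx_3$ we then make $e$ zero.
By \eqref{vertex}, what remains has $c_2=0$ and $c_1=-c_3$, so is an
integer multiple of $H_k(\gx_4)-H_k(\gx_3)$.
\end{proof}

\section{The algorithm} \label{sec:alg}

We now describe how to choose the objects in Setting \ref{set} and the
coding. The family $\mc{H}$ has $q \le 3g$ vertices and at most $3g$
colours, and we fix $h=2^{50(3g)^3}$. Our other parameters satisfy
\begin{equation} \label{hierarchy}
n^{-1} \ll \eps \ll \eta \ll \delta \ll \omega \ll \alpha \le 1/g.
\end{equation}
Implicit constants in $O(\cdot)$, $\Omega(\cdot)$ and $\Theta(\cdot)$
depend only on $\alpha$. As we will see in section \ref{sec:pf}, we can
choose $F_0$ so that
\begin{equation} \label{popular}
|F_0| \le \eps n \qquad \text{and} \qquad
t_k \ge \alpha n/g \ \text{ for every type } k.
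\end{equation}

Let $|U|=40t$ if $t>0$, or $|U|=\lfloor n/5 \rfloor$ if $t=0$, and let
$|W|=\lceil \binom{n-1}{2}/|U| \rceil$. As $|W| \ge |U|$, we can obtain
a set $\Pi$ of $\binom{n-1}{2}$ days by deleting a matching from
$W \times U$. Then each $d(w)$ is $|U|$ or $|U|-1$, and every part of
$J^*$ has size $\Theta(n)$. If $t>0$ then
\begin{equation} \label{degree}
2\tau|W| = n/40+O(1).
\end{equation}
The algorithm has three subroutines. Later sections show that whp they
can all be completed.

\begin{center} SKELETONS \end{center}
\begin{enumerate}
\item For each $w \in W$ in turn, form $S_w$ by taking a uniformly
random $t_k$-subset of $R_k$ for each open type $k$, independently of
all earlier choices. Choose a skeleton with image $S_w$ that shares no
link with an earlier skeleton.
\item Choose the copies $F_0^{wu}$ as in Lemma \ref{rare} below.
\end{enumerate}

The second subroutine gives each filling a weight. We need two
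preparations, one to compensate for the links and one for the couples.

Suppose $t>0$. Let $\chi_w(v)$ equal $1$ if $v=\infty$, equal $1/f$ for
other $v \in V_w$, and equal $0$ for $v \notin V_w$. Define $K$ on
$V^4$ by
\[ K(v_1,v_2,v_3,v_4) = \begin{cases}
40\,\chi_{w}(v_1)\chi_{w}(v_4) & \text{if $v_2v_3$ is a link of $w$},\\
0 & \text{if $v_2v_3$ is not a link.} \end{cases} \]
Roughly speaking, $K$ is the density of the four consecutive vertices
seen around a link. It is invariant under reversal. Given $w \in W$,
let $K_{w,0}$ be the average of $K$ over $V_w^4$, and let $K_{w,j}(v)$
be its average over the elements of $V_w^4$ with $v_j=v$. On $V_w^4$
define
\[ \widetilde{K}_w = K-\sum_{j=1}^4 K_{w,j}(v_j)+3K_{w,0},
\qquad \nu_w = 1-\widetilde{K}_w/49. \]
If any one coordinate is fixed then $\widetilde{K}_w$ has average zero.
We have $0 \le K \le 40/f^2<41$. There are $t|W|$ links, so by
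\eqref{degree} the average of $K$ over $V^4$ is $1+O(1/n)$, which gives
$K_{w,0}<2$. Hence $2/49 \le \nu_w \le 5$. Thus $\nu_w$ is the density,
relative to the uniform distribution, of a probability distribution on
$V_w^4$ in which each coordinate is uniform.

For a slot $s$ of $w$ of length $\ell$, we define a probability
distribution $\mu_{w,s}$ on $V_w^\ell$. If $s$ is closed it is uniform.
If $s$ is open then
\[ \mu_{w,s}(x_1,\dots,x_\ell) = (fn)^{-\ell}
\prod_{j=1}^{49} \nu_w(x_{4j-2},x_{4j-1},x_{4j},x_{4j+1}). \]
We call these $49$ disjoint quadruples \emph{blocks}.
They contain neither $x_1$ nor $x_\ell$.

The two vertices of a couple belong to the same sets $V_w$, so
$2$-paths containing both need separate weights. A $2$-path has
\emph{rank} $0$ if its vertex set contains no couple, and rank $3$ if
its vertex set consists of a couple and $\infty$. In the remaining
cases it has rank $1$ if its ends form a couple, or rank $2$ if one of
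its edges is a couple. The rank of a filling is the largest rank of a
$2$-path represented in it. Put
\[ \gamma_1=(1-4\tau)/f, \qquad \gamma_2=(1-3\tau)/f, \qquad
\gamma_3=(1-4\tau)/f^2. \]

\begin{center} WEIGHTS \end{center}
\begin{enumerate}
\item Give each filling $\phi=(w,u,s,x_1,\dots,x_\ell)$ the weight
$\theta(\phi)=\mu_{w,s}(x_1,\dots,x_\ell)$ if it has rank $0$, or
$\theta(\phi)=(fn)^{-\ell}/\gamma_r$ if it has rank $r>0$.
\item Let the \emph{load} $\lambda(e)$ of an arc $e$ of $J^*$ be the
total weight of the fillings containing $e$.
\end{enumerate}

Note that $\theta(\phi)=\Theta(n^{-\ell})$ in all cases. The last
subroutine chooses slightly too many codes in the colours $A_i$ and
$B_i$, and then converts the surplus to colour $C$.

\begin{center} CODES \end{center}
\begin{enumerate}
\item For each $2$-path independently choose one code, taking $e$ with
probability $p(e)$. Here $p(e)=(1+\eta)\lambda(e)$ in colours $A_i$,
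and $p(e)=(1+2\eta)\lambda(e)$ in colours $B_i$. The two codes of
colour $C$ share the remaining probability in proportion to their
loads. Also give each $2$-path an independent uniform \emph{mark}
in $[0,1]$.
\item Discard the codes of reserved $2$-paths.
\item Achieve (B1) by recoding in colour $C$ some $2$-paths that are
coded in a colour $A_i$ and have mark less than $2\eta$.
\item Achieve (B2) by recoding in colour $C$ some $2$-paths that are
coded in a colour $B_i$ and have mark less than $5\eta$.
\end{enumerate}

\section{Analysis I: skeletons} \label{sec:skel}

We first show that the skeletons can be chosen with distinct links.
For this we use the exchange argument of Sauer and Spencer \cite{SS}.

\begin{lemma} \label{skel}
Whp step (i) of SKELETONS can be completed and the following hold.
\begin{enumerate}
\item For any disjoint sets $X$ and $Y$ of at most $qh$ couples each,
the number of $w$ with $X \sub S_w$ and $Y \cap S_w=\es$ is
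$(2\tau)^{|X|}f^{|Y|}|W| \pm n^{2/3}$.
\item For any $X \sub W$ with $|X| \le h$, there are $\Omega(n)$
vertices lying in $V_w$ for all $w \in X$, and for each type there are
$\Omega(n)$ slots of that type common to all $w \in X$.
\end{enumerate}
Moreover, each vertex lies in at most $n/39$ links.
\end{lemma}

\begin{proof}
We may assume $t>0$. The sets $S_w$ are independent, and each satisfies
the condition in (i) with probability $(2\tau)^{|X|}f^{|Y|}+O(1/n)$.
So (i) holds whp by a Chernoff bound. For (ii) we expose the sets $S_w$
with $w \in X$ one at a time, and apply the hypergeometric bound at
each step. A vertex of $Q$ lies in one link for each $w$ with
$Q \in S_w$, so the last assertion follows from (i) and \eqref{degree}.

Now consider the step for $w$. Call the links of earlier skeletons
\emph{old}, and suppose that each vertex lies in at most $n/39$ of
them. For a fixed vertex $x$, the expected number of couples in $S_w$
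joined to $x$ by an old link is at most $2t/39+O(1)$. So whp this
number is at most $t/15$ for every $x$.

Choose a skeleton $\psi$ with image $S_w$ having as few old links as
possible, and suppose that $\psi(s)^1\psi(s^+)^0$ is old. Let
$r \notin \{s^-,s,s^+\}$ be a segment of the same type as $s$.
Exchanging $\psi(s)$ and $\psi(r)$ replaces the four links at these
couples by
\[ \psi(s^-)^1\psi(r)^0, \quad \psi(r)^1\psi(s^+)^0, \quad
\psi(r^-)^1\psi(s)^0, \quad \psi(s)^1\psi(r^+)^0. \]
Each of these has one end that does not depend on $r$, and its other
end in a couple that determines $r$. Each is therefore old for at most
$t/15$ choices of $r$. There are at least $t/3-3>4t/15$ choices, so for
some $r$ none of the four is old. This contradicts the choice of $\psi$.
\end{proof}

From now on we fix skeletons as in Lemma \ref{skel}. We have little
control over how their links are distributed. The next lemma makes such
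control unnecessary, by showing that most of the sets $V_w$ are good
samples for any given function.

\begin{lemma} \label{sample}
Let $1 \le j \le 4$ and $G:V^j \to [0,41]$. Write $\overline{G}$ and
$\overline{G}_w$ for the averages of $G$ over $V^j$ and $V_w^j$. Then
$|W|^{-1}\sum_w |\overline{G}_w-\overline{G}| = O(n^{-1/6})$.
\end{lemma}

\begin{proof}
For $i \le 8$, all but $O(n^{i-1})$ elements of $V^i$ have their
entries in $i$ distinct couples. By Lemma \ref{skel}(i), each of these
lies in $V_w^i$ for a proportion $f^i+O(n^{-1/3})$ of all $w$.
Recall that $|V_w|=fn$. Taking $i=j$ and $i=2j$, we see that the means
of $\overline{G}_w$ and $(\overline{G}_w)^2$ over $w$ are
$\overline{G}+O(n^{-1/3})$ and $(\overline{G})^2+O(n^{-1/3})$.
So $(\overline{G}_w-\overline{G})^2$ has mean $O(n^{-1/3})$, and the
lemma follows by Cauchy--Schwarz.
\end{proof}

We finish this section by embedding the copies of $F_0$.
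Put $\beta=\eps^{1/3}$.

\begin{lemma} \label{rare}
There are copies $F_0^{wu}$ as in Setting \ref{set} such that
\begin{enumerate}
\item no edge of any copy is a link,
\item any two vertices of $V$ lie together in $O(\beta n)$ reserved
$2$-paths, and
\item for each $v \in W \cup U$ and $x \in V$, the vertex $x$ is used
by $O(\beta n)$ of the copies whose day involves $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
We embed the copies greedily, one vertex at a time. A vertex of $V$ is
\emph{full} once it has been used in $\beta^2n^2$ copies. A pair in $V$
is full once its vertices have been placed at distance at most two in
$\beta n$ copies. A pair $(v,x)$ as in (iii) is full once $x$ has been
used in $\beta n$ copies whose day involves $v$. We never make a choice
that increases the count of a full vertex or pair. This ensures (iii).
It also ensures (ii), as a pair lies in at most two $2$-paths of
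any copy.

We embed at most $\eps n^3$ vertices in all, so at most $\beta n$
vertices become full. Each vertex is used in at most $\beta^2n^2+1$
copies, so lies in at most $5\beta n$ full pairs in $V$. Each
$v \in W \cup U$ is involved in $O(n)$ days, so lies in
$O(\eps n/\beta)=O(\beta n)$ full pairs.

The next vertex to be embedded on a day $(w,u)$ is within distance two
of at most four embedded vertices, so fullness excludes $O(\beta n)$
choices. It completes at most three $2$-paths, so by (ii) a further
$O(\beta n)$ choices would repeat a reserved $2$-path. At most $2n/39$
choices would use a link, and at most $\eps n$ vertices are already in
this copy. As $|V_w| \ge 0.99n$, some choice remains.
\end{proof}

\section{Analysis II: loads} \label{sec:load}

Here we show that the weights give an approximate fractional solution
to our problem.

\begin{lemma} \label{load}
Every code has load $\Omega(1)$. Every arc of colour $D$ or $E$ has
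load $1+O(\eps)$. The codes of any $2$-path have total load $1+O(\eps)$.
\end{lemma}

\begin{proof}
By Lemma \ref{skel}(i), each code lies in $\Omega(n^\ell)$ fillings of
some length $\ell$. This gives the first statement.

Fix an arc $e$, and consider the fillings containing $e$. Those in
which some $x_j$ outside $e$ equals $\infty$, or forms a couple with
another $x_{j'}$, have total weight $O(1/n)$. In any other filling,
every couple among $x_1,\dots,x_\ell$ lies within $e$. Such a filling
has rank $0$ if $e$ has colour $D$ or $E$, and otherwise has the rank
of the $2$-path represented by $e$. Sequences $(x_1,\dots,x_\ell)$ with
repeated entries would also contribute only $O(1/n)$. So, up to an
error $O(1/n)$, we may compute $\lambda(e)$ using the distributions
$\mu_{w,s}$, unless $e$ represents a $2$-path of rank $r>0$. In that
case we may use uniform distributions and divide by $\gamma_r$.

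As $\mu_{w,s}$ is a probability distribution, arcs of colour $D$ have
load $1+O(1/n)$. As each of its coordinates is uniform, arcs of colour
$E$ have load $\sum_k t_k\ell_k/(fn)+O(1/n)$, which is $1+O(\eps)$ by
\eqref{count}.

Now fix a $2$-path $xyz$, and let $\kappa$ be the number of couples
that it meets. For the rest of the proof, $\approx$ denotes equality up
to $O(\eps)$.

\emph{Uniform distributions.} We first compute the loads that uniform
distributions would give. By Lemma \ref{skel}(i), there are
$(f^\kappa+O(n^{-1/3}))n^2/2$ days $(w,u)$ with $x,y,z \in V_w$.
The slots of each day provide $n-4t-|F_0|$ positions for a code of
colour $C$, and each position represents $xyz$ with probability
$2(fn)^{-3}$. The total load in colour $C$ would therefore be
\begin{equation} \label{unifC}
\approx f^{\kappa-3}(1-4\tau).
\end{equation}
If $x=Q^i$ and $y,z \notin Q$, then there are
$(2\tau f^{\kappa-1}+O(n^{-1/3}))n^2/2$ days with $Q \in S_w$ and
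$y,z \in V_w$. On each of them the code $(Q,y,z)$ of colour $B_i$ is
used with probability $(fn)^{-2}$, so its load would be
\begin{equation} \label{unifB}
\approx f^{\kappa-3}\tau.
\end{equation}

\emph{Positive rank.} Here $xyz$ has no code in a colour $A_i$.
In ranks $1$ and $3$ it has no code in a colour $B_i$, and $\kappa$ is
$2$ and $1$ respectively. In rank $2$ we have $\kappa=2$, and just one
end contributes \eqref{unifB}. Thus in rank $r$ the uniform
distributions give total load $\approx \gamma_r$, and the actual total
load is $\approx 1$.

\emph{Rank zero.} If $t=0$ we are done by \eqref{unifC}, so suppose
$t>0$. Let $\iota(v)=1$ for $v \ne \infty$ and $\iota(\infty)=0$, so
that $\kappa=\iota(x)+\iota(y)+\iota(z) \in \{2,3\}$. We write $*$ for
a coordinate that is averaged over $V$, and put
\[ M = K(x,y,z,*)+K(z,y,x,*). \]
Note that each $\chi_w$ has average $1+O(1/n)$ over $V$.

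There is a code in a colour $A_i$ with $yz$ as the link exactly when
$yz$ is a link of some $w$ with $x \in V_w$. Its load is then
$\approx d(w)/(fn) \approx 40\tau/f$. Whether or not $x=\infty$, this
is $\approx f^{\kappa-3}\tau K(x,y,z,*)$, and the latter vanishes if
there is no such code. The same applies with $x$ and $z$ exchanged.
Also, \eqref{unifB} remains valid, as $x_1$ and $x_\ell$ lie in no
block. The total loads in the colours $A_i$ and in the colours $B_i$
are thus
\begin{equation} \label{AB}
\lambda_A \approx f^{\kappa-3}\tau M, \qquad
\lambda_B \approx f^{\kappa-3}\tau(\iota(x)+\iota(z)).
\end{equation}

We turn to colour $C$. Under $\mu_{w,s}$, three consecutive vertices
are independent and uniform unless two of them lie in one block.
Each block affects four positions in this way, and no position is
affected by two blocks. There are $49t$ blocks on each day. So on a day
with $x,y,z \in V_w$, the expected number of codes of colour $C$ for
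$xyz$ is
\[ 2(fn)^{-3}(n-4t-|F_0|-t\Sigma_w), \]
where, using invariance under reversal, $\Sigma_w$ is the average over
$a,b \in V_w$ of
\[ \widetilde{K}_w(x,y,z,a)+\widetilde{K}_w(z,y,x,a)
+\widetilde{K}_w(y,z,a,b)+\widetilde{K}_w(y,x,a,b). \]
By the definition of $\widetilde{K}_w$, the quantity $\Sigma_w$ is a
fixed linear combination of averages of $K$ in which some coordinates
are fixed and the rest range over $V_w$. By Lemma \ref{sample}, when
summing over days we may replace $\Sigma_w$ by the same combination
$\Sigma$ of averages over $V$. This changes the load by $O(n^{-1/6})$.

To evaluate $\Sigma$, let $v$ and $v'$ be distinct vertices that do not
form a couple. Lemma \ref{skel}(i) and \eqref{degree} give
\[ K(v,v',*,*) \approx \frac{40}{n}\sum_{w:\,v' \notin V_w}\chi_w(v)
\approx \iota(v'). \]
Hence $K(v,*,*,*) \approx 1$, $K(*,v',*,*) \approx \iota(v')$ and
$K(*,*,*,*) \approx 1$. So replacing $V_w$ by $V$ turns
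$\widetilde{K}_w$ into $K-\iota(v_2)-\iota(v_3)+1$, up to $O(\eps)$.
The last two of the four terms of $\Sigma$ are then $\approx 0$, and
the first two give
\[ \Sigma \approx M-\iota(x)-2\iota(y)-\iota(z)+2. \]
The total load in colour $C$ is
$\lambda_C \approx f^{\kappa-3}(1-4\tau-\tau\Sigma)$. When we add
\eqref{AB} the terms in $M$ cancel, leaving
\[ \lambda_A+\lambda_B+\lambda_C
\approx f^{\kappa-3}(1-6\tau+2\tau\kappa). \]
As $f=1-2\tau$, the right side equals $1$ for both $\kappa=3$ and
$\kappa=2$.
\end{proof}

It follows that the probabilities in CODES are well defined, and that
every code $e$ satisfies
\begin{equation} \label{prob}
p(e)=(1+O(\eta))\lambda(e)=\Omega(1).
\end{equation}

\section{Exact decomposition} \label{sec:exact}

In this section we analyse CODES, and show that Theorem \ref{decomp}
applies to its output. Let $J_0$ consist of the codes chosen in step
(i) together with all arcs of $J^*$ of colour $D$ or $E$. Let $J$ be
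defined by the final coding, as in Definition \ref{def:coding}.

\begin{lemma} \label{balance}
Whp CODES can be completed, giving a balanced coding, and any two
vertices of $J^*$ lie together in $O(\eta n)$ arcs of $J \sd J_0$.
\end{lemma}

\begin{proof}
Fix $w$, $Q \in S_w$ and $i$. The codes $(w,Q,\cdot)$ of colour $A_i$
represent distinct $2$-paths, none of which is reserved by Lemma
\ref{rare}(i). Their total load equals that of the arcs $(w,\cdot,Q)$
of colour $D$, which is $(1+O(\eps))d(w)$. By Chernoff bounds, whp
$(1+\eta \pm 0.1\eta)d(w)$ of them are chosen, and at least
$1.9\eta d(w)$ of the chosen ones have mark less than $2\eta$. So we
can reduce their number to exactly $d(w)$. Each $2$-path has only one
chosen code, so these reductions do not interfere with each other.
This completes step (iii).

Next suppose $t>0$, and fix $Q$, $i$ and $x \notin Q$. The codes
$(\cdot,Q,x)$ of colour $A_i$ have the same total load $\Lambda$ as the
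codes $(Q,x,\cdot)$ of colour $B_i$. Indeed, both totals equal the
weight of the fillings of $Q$ that place $x$ next to $Q^i$. We have
$\Lambda=\Omega(n)$, and within each of the two families the codes
represent distinct $2$-paths. Whp $(1+\eta \pm 0.1\eta)\Lambda$ codes
of the first family are chosen, and at most $2.1\eta\Lambda$ of these
have mark less than $2\eta$. So after step (iii) their number lies
between $(1-1.2\eta)\Lambda$ and $(1+1.1\eta)\Lambda$. By Lemma
\ref{rare}(ii), only $O(\beta n)$ codes of the second family represent
reserved $2$-paths. So whp $(1+2\eta \pm 0.1\eta)\Lambda$ codes of this
family remain after step (ii), and at least $4\eta\Lambda$ of these
have mark less than $5\eta$. The surplus is positive and at most
$3.3\eta\Lambda$, so step (iv) can be completed. It does not
affect (B1).

Finally, fix two vertices of $J^*$. They lie together in $O(n)$ codes,
and whp $O(\eta n)$ of these represent $2$-paths with mark less than
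$5\eta$. This accounts for the arcs added or removed in steps (iii) and
(iv). By Lemma \ref{rare} and $|F_0| \le \eps n$, the two vertices lie
together in $O(\beta n)$ codes of reserved $2$-paths, and in
$O(\beta n)$ arcs of colour $E$ missing from $J$.
\end{proof}

\begin{lemma} \label{reg}
Whp $J$ satisfies the regularity condition of Theorem \ref{decomp}.
\end{lemma}

\begin{proof}
For a filling $\phi$ of length $\ell$, let $\theta'(\phi)$ be
$\theta(\phi)$ divided by the product of $p(e)$ over the codes $e$ in
$\phi$. By \eqref{prob} we have $\theta'(\phi)=\Theta(n^{-\ell})$.
For any arc $e$ of $J^*$, let $Z_e$ be the sum of $\theta'(\phi)$ over
the fillings $\phi$ that contain $e$ and have all their other arcs in
$J_0$. The codes in a filling represent $2$-paths with distinct
centres, so are chosen independently. Thus $\mathbb{E}Z_e$ is
$\lambda(e)/p(e)$ if $e$ is a code, and $\lambda(e)$ otherwise.
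In both cases $\mathbb{E}Z_e=1+O(\eta)$.

Suppose that an arc $e' \ne e$ lies in a filling with $e$. Then $e'$
has $j$ vertices outside $e$ for some $j \in \{1,2,3\}$. There are
$O(n^j)$ such arcs $e'$. A filling of length $\ell$ has $\ell+3$
vertices, so the fillings containing both $e$ and $e'$ have total
$\theta'$-weight $O(n^{-j})$. As each $2$-path has at most six codes,
we can apply McDiarmid's inequality with
$\sum b_i^2 = \sum_{j=1}^3 O(n^j \cdot n^{-2j}) = O(1/n)$.
So whp $Z_e=1+O(\eta)$ for every arc $e$ of $J^*$.

By Lemma \ref{balance}, only $O(\eta n^j)$ of the above arcs $e'$ lie
in $J \sd J_0$. Replacing $J_0$ by $J$ therefore changes $Z_e$ by
$O(\eta)$. It follows that for each $e \in J$, the fillings within $J$
that contain $e$ have total $\theta'$-weight $1+O(\eta)=1 \pm \delta$.

A filling within $J$ of type $k$ extends to $\Theta(n^{q-3-\ell_k})$
embeddings of $H_k$: we map the isolated vertices to slots of $w$ of
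the other types and to unused vertices of $V_w$. We share its
$\theta'$-weight equally among them. Then every embedding has weight
$\Theta(n^{3-q})$. As $N=\Theta(n)$ and $\omega \ll \alpha$, these
weights are as required.
\end{proof}

\begin{lemma} \label{ext}
Whp $J$ satisfies the extendability condition of Theorem \ref{decomp}.
\end{lemma}

\begin{proof}
Fix $H_k$, a vertex $a$ and sets $X_b$ as in that condition. There are
polynomially many such choices. Call $v$ a \emph{candidate} if it lies
in the part corresponding to $a$ and is compatible with all vertices of
the sets $X_b$. There are $\Omega(n)$ candidates. For $a=\gu$ this
holds as the non-days form a matching. For $a=\gw$ we also use Lemma
\ref{skel}(i), noting that by compatibility the given couples contain
none of the given vertices of $V$. In the other cases it follows from
Lemma \ref{skel}(ii).

Fix a candidate $v$ and put $X_a=\{v\}$. The condition requires $O(1)$
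arcs, all of which lie in $J^*$. Those of colour $D$ or $E$ lie in
$J_0$. We claim that the required codes represent distinct $2$-paths.

To see this, note that the sets $X_{\gx_j}$ and the couples in
$X_{\gs_k}$ are pairwise disjoint subsets of $V$. So the centre of the
$2$-path determines the arc of $H_k$ from which the code arises.
If this arc has colour $B_i$ or $C$, then the same disjointness shows
that the $2$-path determines the code. Suppose that it has colour
$A_i$, so the code is some $(w,Q,x)$ and the $2$-path is $yQ^ix$, where
$yQ^i$ is a link of $w$. The centre determines $Q$. As $y \notin V_w$
and $w \in X_{\gw}$, the vertex $y$ lies in no $X_{\gx_j}$, so we can
tell which end is $x$. Finally, the link determines $w$, as no two
skeletons share a link. This proves the claim.

By \eqref{prob}, each candidate has all its required arcs in $J_0$ with
probability $\Omega(1)$. The number of candidates with this property
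depends on the codes of $O(n)$ $2$-paths, each of which affects $O(1)$
candidates. By McDiarmid's inequality, whp this number is $\Omega(n)$.
Each required arc consists of the candidate and one of $O(1)$ fixed
pairs, so by Lemma \ref{balance} we lose $O(\eta n)$ candidates on
passing to $J$. As $\eta \ll \omega \ll \alpha$, at least $\omega N$
remain.
\end{proof}

\section{The proof} \label{sec:pf}

It remains to choose $F_0$ and assemble the lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
Fix constants with
$n_0^{-1} \ll \alpha_{g+1} \ll \dots \ll \alpha_1 \ll \alpha_0=1/g$,
and let $F$ be given. Divide its cycles into classes: one for each
length less than $g$, and one for all other cycles. There are at most
$g$ classes, so for some $i \in \{0,\dots,g\}$ no class has its number
of vertices in $[\alpha_{i+1}n,\alpha_i n)$. Put $\alpha=\alpha_i$ and
$\eps=g\alpha_{i+1}$, and choose $\omega$, $\delta$ and $\eta$ so that
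\eqref{hierarchy} holds. Let $F_0$ be the union of the classes with
fewer than $\alpha n$ vertices. Then $|F_0| \le \eps n$. Each closed
type has $t_k \ge \alpha n/g$, and each open type has
$t_k \ge t/3 \ge \alpha n/603$. Thus \eqref{popular} holds.

We now run the algorithm of section \ref{sec:alg}. Lemmas \ref{skel}
and \ref{rare} provide the objects in Setting \ref{set}. By Lemmas
\ref{balance}, \ref{reg} and \ref{ext}, there is a balanced coding for
which $J$ satisfies the regularity and extendability conditions of
Theorem \ref{decomp}. Divisibility holds by Lemma \ref{div}. Hence $J$
has an $\mc{H}$-decomposition, and Lemma \ref{decode} gives the
required copies of $F$.
\end{proof}

\section{Concluding remarks}

Our results leave only finitely many cases of Dudeney's problem open,
all of them odd by \cite{KKN}. However, the value of $n_0$ comes from
Theorem \ref{decomp} and is far too large for these cases to be checked
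by computer. A solution for every $n$ will probably need a different
method.

We do not know whether Theorem \ref{main} holds for all two-factors.
Triangles fall outside our encoding, as their three $2$-paths have the
same vertex set. Cycles of length four bring an extra parity condition,
as each pair of vertices forms the ends of an even number of their
$2$-paths. The main case to understand seems to be that in which almost
all vertices of $F$ lie in cycles of these two lengths.

One can also ask for the analogue of Theorem \ref{dudeney} for longer
paths. Given $k \ge 3$ and large $n$, is there a set of Hamilton cycles
of $K_n$ containing every path with $k$ edges exactly once?

\end{document}
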